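\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}
\allowdisplaybreaks
\title{QUADRUPLE TAILS OF MULTIPLE ZETA VALUES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhilesh used double tails to write every multiple zeta value as a series converging like $4^{-n}$. We introduce tails with four parameters and use them to extend Zeilberger's formula $\zeta(2)=\sum_{n\geqslant1}(21n-8)n^{-3}\binom{2n}{n}^{-3}$, which converges like $64^{-n}$, to all multiple zeta values. This series belongs to a family indexed by lattice paths, whose best rate of convergence we determine. We also give a shorter series for a set of generators of the algebra of multiple zeta values. Finally we extend the Amdeberhan--Zeilberger series for $\zeta(3)$, which converges like $1024^{-n}$, to all interpolated values $\zeta^{1/2}$ with odd entries.
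\end{abstract}

\section{Introduction}

We write $\mathbf N=\{0,1,2,\ldots\}$. A \emph{composition} is a finite sequence $\mathbf a=(a_1,\ldots,a_r)$ of positive integers, always non empty here. Its \emph{depth} is $r$ and its \emph{weight} is $k=a_1+\cdots+a_r$. It is \emph{admissible} when $a_1\geqslant2$. Its \emph{binary word} is $\varepsilon_1\ldots\varepsilon_k=0^{a_1-1}1\ldots0^{a_r-1}1$, so that admissible compositions correspond to the words $0v1$, with $v$ arbitrary and possibly empty. With $f_0(t)=1/t$ and $f_1(t)=1/(1-t)$, the \emph{multiple zeta value} of an admissible composition is
\[
\zeta(\mathbf a)=\zeta(0v1)=\sum_{n_1>\cdots>n_r>0}n_1^{-a_1}\cdots n_r^{-a_r}
=\int_{1>t_1>\cdots>t_k>0}\ \prod_{l=1}^kf_{\varepsilon_l}(t_l)\,dt_l .
\]
The same sum taken over $n_1\geqslant\cdots\geqslant n_r>0$ is denoted by $\zeta^\star(\mathbf a)$.

P.~Akhilesh \cite{A1} defined the \emph{double tails} of $\zeta(\mathbf a)$ by inserting $(1-t_1)^mt_k^n$ in this integral. From their recurrence relations he obtained an expansion
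\begin{equation}\label{akh}
\zeta(\mathbf a)=\sum_{m=1}^\infty\psi_m(\mathbf a)\binom{2m}{m}^{-1},
\end{equation}
in which $\psi_m(\mathbf a)$ is built from harmonic sums with indices at most $m$ (\cite{A1}, Theorem 6; see also \cite{A2}). It extends Euler's formula $\zeta(2)=3\sum m^{-2}\binom{2m}{m}^{-1}$.

For particular values one knows much faster series, such as those of Zeilberger \cite{Z} and of Amdeberhan and Zeilberger \cite{AZ}:
\begin{equation}\label{classical}
\zeta(2)=\sum_{n=1}^\infty\frac{21n-8}{n^3\binom{2n}{n}^3},\qquad
2\zeta(3)=\sum_{n=1}^\infty(-1)^{n-1}\frac{205n^2-160n+32}{n^5\binom{2n}{n}^5}.
\end{equation}
They are obtained by summing along a well chosen path in a lattice. This idea is due to Markov and to Wilf and Zeilberger (see \cite{KS}), and we shall use it too. Kh.~and T.~Hessami Pilehrood \cite{HP} extended the second formula to the odd zeta values. Recently K.~C.~Au \cite{Au} extracted many series of this kind from hypergeometric identities with parameters. One of them gives $4\zeta(5,3)+2\zeta(8)$, and he describes it as apparently the first such series for a value that is really of depth two. We know of no earlier extension of either formula to all multiple zeta values.

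Our starting point is to allow poles in Akhilesh's integrals.

\begin{Def}
Let $\mathbf a$ be an admissible composition with binary word $\varepsilon_1\ldots\varepsilon_k$. For $m,n\in\mathbf N$ and integers $i\leqslant n$, $j\leqslant m$, the corresponding \emph{quadruple tail} of $\zeta(\mathbf a)$ is
\begin{equation}\label{def}
\zeta(\mathbf a)_{m,n}^{i,j}=\int_{1>t_1>\cdots>t_k>0}\frac{(1-t_1)^m}{t_1^{\,i}}\,\frac{t_k^{\,n}}{(1-t_k)^j}\ \prod_{l=1}^kf_{\varepsilon_l}(t_l)\,dt_l .
\end{equation}
\end{Def}

We shall work with formal power series in two non commuting variables $A$, $B$. A binary word $v$ is identified with a monomial by $0\mapsto A$, $1\mapsto B$, and $[v]S$ is the coefficient of $v$ in the series $S$. We denote by $S\mapsto\overline S$ the anti-automorphism which exchanges $A$ and $B$. Put
\[
Z_{m,n}^{i,j}=\sum_v\zeta(0v1)_{m,n}^{i,j}\,v,\qquad T_{p,q}=Z_{p+q,\,p+q}^{\,q,\,q}\quad(p,q\in\mathbf N).
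\]
Thus $T_{0,0}$ is the generating series of all multiple zeta values. Section \ref{S2} is devoted to the following relations.

\begin{thm}\label{T1}
Let $p\geqslant1$, $q\geqslant0$ and $m=p+q$. Then
\begin{equation}\label{recp}
(m-B)\,T_{p-1,q}\,(m-A)=\frac{2m+p-A-B}{p\binom{2p}{p}}+(p+A-B)\,T_{p,q}\,(p-A+B),
\end{equation}
and, if $q\geqslant1$,
\begin{equation}\label{recq}
(m-B)\,T_{p,q-1}\,(m-A)=\binom{2p}{p}^{-1}+(q-A)\,T_{p,q}\,(q-B).
\end{equation}
\end{thm}

For $q=0$, relation \eqref{recp} is Theorem 5 of \cite{A1}. Using \eqref{recp} and \eqref{recq} alternately, we get our main result.

\begin{thm}\label{T2}
Define series $E_n$, $F_n$ with rational coefficients by $E_1=(1-B)^{-1}$ and
\[
F_n=E_n\Bigl(1+\frac{A-B}{n}\Bigr)\Bigl(1-\frac B{2n}\Bigr)^{-1},\qquad
E_{n+1}=F_n\Bigl(1-\frac An\Bigr)\Bigl(1-\frac B{2n+1}\Bigr)^{-1}.
\]
For every admissible composition $\mathbf a$, with binary word $0v1$, we have
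\begin{equation}\label{main}
\zeta(\mathbf a)=\sum_{n=1}^\infty\frac{[v]\bigl(4E_n(5n-2-A-B)\overline{E_n}+nF_n\overline{F_n}\bigr)}{n^3\binom{2n}{n}^3}.
\end{equation}
If $\mathbf a$ has weight $k$, the error after $n$ terms is at most $2^{k+2}(2n+1)^5\,64^{-n}$.
\end{thm}

When $v$ is empty the numerator is $21n-8$. In general it is a combination of harmonic sums with indices at most $2n$. With indices in the same range, \eqref{akh} gives an error of about $16^{-n}$, so the gain does not come from grouping terms.

More generally, call \emph{path} a sequence $(p_m,q_m)_{m\geqslant0}$ which starts with $(0,0),(1,0)$ and in which each step adds $1$ to one coordinate. For $m\geqslant1$ put
\[
(C_m,D_m)=\begin{cases}\bigl((2m+p_m-A-B)/p_m,\ \ p_m+A-B\bigr)&\text{if }p_m>p_{m-1},\\
(1,\ \ q_m-A)&\text{if }q_m>q_{m-1},\end{cases}
\]
and $K_m=(1-B)^{-1}D_1(2-B)^{-1}D_2\cdots D_{m-1}(m-B)^{-1}$.

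\begin{thm}\label{T3}
Let $\mathbf a$ be an admissible composition of weight $k$, with binary word $0v1$. Given a path and an integer $N\geqslant1$, put
\[
R_N(\mathbf a)=\zeta(\mathbf a)-\sum_{m=1}^N\binom{2p_m}{p_m}^{-1}[v]\bigl(K_mC_m\overline{K_m}\bigr).
\]
$a)$ We have $|R_N(\mathbf a)|\leqslant2^{k+2}(N+1)^3\,4^{-p_N}\binom{N}{p_N}^{-2}$.\\
$b)$ For the path with $q_m=\lfloor m/3\rfloor$, we have $|R_N(\mathbf a)|\leqslant2^{k+2}(N+1)^5\,9^{-N}$.\\
$c)$ No path allows $9$ to be replaced by a larger number: we always have
\[
R_N(2)\geqslant(N+1)^{-2}\,9^{-N}.
\]
\end{thm}

The path $q_m=0$ is Akhilesh's, and gains a factor $4$ per step. The path of Theorem \ref{T2} gains $8$, and the best one gains $9$. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S3}.

Each new term of \eqref{main} requires two inversions on the left and two on the right. In Section \ref{S4} we show that one side is enough for a set of generators.

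\begin{thm}\label{T4}
Let $X_2,X_3$ be non commuting variables and $H(t)=1-X_2t^{-2}-X_3t^{-3}$. Put
\[
G_1=H(1)^{-1},\qquad G'_n=G_nH(-n)H(2n)^{-1},\qquad G_{n+1}=G'_nH(-n)H(2n+1)^{-1}.
\]
For $r\geqslant0$ and $s_1,\ldots,s_r\in\{2,3\}$, we have
\begin{equation}\label{hoff}
\zeta^\star(s_r,\ldots,s_1,2)=\sum_{n=1}^\infty\frac{[X_{s_1}\cdots X_{s_r}]\bigl(8(3n-1)G_n-3nG'_n\bigr)}{n^3\binom{2n}{n}^3},
\end{equation}
with an error $O\bigl(\binom{2n}{n}^{-3}\bigr)$ after $n$ terms. Every multiple zeta value is a polynomial with rational coefficients in these numbers and $\zeta(3)$.
\end{thm}

We now come to the second formula in \eqref{classical}. For an admissible composition $\mathbf a$, let
\[
\zeta^\sharp(\mathbf a)=\sum_{n_1\geqslant\cdots\geqslant n_r>0}2^{\,\mathrm{Card}\{n_1,\ldots,n_r\}}\,n_1^{-a_1}\cdots n_r^{-a_r}.
\]
This is $2^r\zeta^{1/2}(\mathbf a)$ in Yamamoto's notation \cite{Y}. The values with odd entries are those which occur in the two-one formula of Ohno and Zudilin \cite{OZ}. Let $U,V$ be non commuting variables, and put $g(t)=1+Ut^{-1}-Vt^{-2}$, $u(t)=1-Ut^{-1}$ and
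\begin{align*}
\lambda_n&=u(2n-1)^{-1}g(-n)\,u(2n)^{-1}g(-n),\\
\mu_n&=u(n)\,g(-2n)^{-1}g(n)\,g(1-2n)^{-1},\\
\nu_n&=16-g(-n)\,u(2n)^{-1}\bigl(4-g(-n)g(-2n)^{-1}\bigr),\\
M_n&=\bigl(32(2n-1)(3n-1)+n^2u(2n-1)^{-1}\nu_n\,g(n)\bigr)\,g(1-2n)^{-1}.
\end{align*}
The constant term of $M_n$ is $205n^2-160n+32$. In Section \ref{S5} we prove:

\begin{thm}\label{T5}
Let $\mathbf a=(2b_1+3,2b_2+1,\ldots,2b_r+1)$ be any admissible composition with odd entries, and let $w=V^{b_1}UV^{b_2}\cdots UV^{b_r}$. Then
\begin{equation}\label{az}
\zeta^\sharp(\mathbf a)=\sum_{n=1}^\infty(-1)^{n-1}\frac{[w]\bigl(\lambda_1\cdots\lambda_{n-1}M_n\,\mu_{n-1}\cdots\mu_1\bigr)}{n^5\binom{2n}{n}^5}.
\end{equation}
\end{thm}

Au's number is $\zeta^\sharp(5,3)$. We show in Section \ref{S6} that linear combinations of the series \eqref{az} give all $\zeta(k)$ with $k\geqslant3$, all double zeta values of even weight, and all products of such numbers. Theorem \ref{T5} nevertheless falls short of Theorem \ref{T2} in scope. We also show there that, under Zagier's dimension conjecture, some multiple zeta value of weight $12$ is not a polynomial in $\pi^2$ and the numbers \eqref{az}. Section \ref{S7} contains examples and describes the resulting algorithms.

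\section{Recurrence relations for quadruple tails}\label{S2}

On the domain of integration of \eqref{def} we have $t_k^n\leqslant t_1^i$ and $(1-t_1)^m\leqslant(1-t_k)^j$. Hence the integral converges, and is at most $\zeta(\mathbf a)$. When $i=j=q$ and $m=n=p+q$, the inserted factor is at most $((1-t_1)t_k)^p\leqslant4^{-p}$. Since $\zeta(\mathbf a)\leqslant\pi^2/6$ (\cite{A1}, Theorem 3), this gives
\begin{equation}\label{boundT}
0\leqslant[v]T_{p,q}\leqslant2\cdot4^{-p}.
\end{equation}
The substitution $t_l\mapsto1-t_{k+1-l}$ gives the duality $\overline{Z_{m,n}^{i,j}}=Z_{n,m}^{j,i}$.

\begin{prop}\label{P1}
Let $m\geqslant1$, $n\geqslant0$, $i\leqslant n$ and $j<m$. Put $b=\frac{(m-j-1)!\,(n-i)!}{(m+n-i-j)!}$. Then
\begin{align}
(m-B)\,Z_{m-1,n}^{i-1,j}&=b+(A-i)\,Z_{m,n}^{i,j},\label{l1}\\
(m-B)\,Z_{m-1,n}^{i,j}&=b+(m-i+A-B)\,Z_{m,n}^{i,j}.\label{l2}
\end{align}
\end{prop}

For $0<t\leqslant s<1$, let $I(s,t)$ be the solution of
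\[
\frac{\partial I}{\partial s}=\Bigl(\frac As+\frac B{1-s}\Bigr)I,\qquad I(t,t)=1.
\]
Its coefficients are the iterated integrals of $f_0$ and $f_1$ between $t$ and $s$. Therefore
\[
Z_{m,n}^{i,j}=\iint_{1>s>t>0}\frac{(1-s)^m}{s^{i+1}}\,I(s,t)\,\frac{t^n}{(1-t)^{j+1}}\,ds\,dt .
\]
We have
\[
\frac{\partial}{\partial s}\Bigl(\frac{(1-s)^m}{s^i}I\Bigr)=(A-i)\frac{(1-s)^m}{s^{i+1}}I-(m-B)\frac{(1-s)^{m-1}}{s^i}I .
\]
For fixed $t$, each coefficient of $I$ grows at most like a power of $|\log(1-s)|$ as $s\to1$. So the integral of the left hand side over $t<s<1$ is $-(1-t)^mt^{-i}$. We multiply by $t^n(1-t)^{-j-1}$ and integrate over $t$. Since $\int_0^1t^{n-i}(1-t)^{m-j-1}dt=b$, we obtain \eqref{l1}. The identity $1=s+(1-s)$ gives $Z_{m-1,n}^{i,j}=Z_{m-1,n}^{i-1,j}+Z_{m,n}^{i,j}$, and \eqref{l2} follows.\medskip

Let us deduce Theorem \ref{T1}. Put $\gamma=p^{-1}\binom{2p}{p}^{-1}$. We apply Proposition \ref{P1} with $n=m$ and $i=j=q$, for which $b=\gamma$, and take duals:
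\begin{align}
Z_{m,m-1}^{q,q-1}\,(m-A)&=\gamma+T_{p,q}\,(B-q),\label{r1}\\
Z_{m,m-1}^{q,q}\,(m-A)&=\gamma+T_{p,q}\,(p-A+B).\label{r2}
\end{align}
Next we apply \eqref{l2} with $(n,i,j)=(m-1,q,q)$, and \eqref{l1} with $(n,i,j)=(m-1,q,q-1)$:
\begin{align*}
(m-B)\,T_{p-1,q}&=2\gamma+(p+A-B)\,Z_{m,m-1}^{q,q},\\
(m-B)\,T_{p,q-1}&=\gamma+(A-q)\,Z_{m,m-1}^{q,q-1}.
\end{align*}
Multiply these two equations on the right by $m-A$, and substitute \eqref{r2} and \eqref{r1} respectively. The terms not involving $T_{p,q}$ add up to $\gamma(2m+p-A-B)$ in the first case and to $\gamma p$ in the second. This proves \eqref{recp} and \eqref{recq}.

\section{Iterating the recurrence relations}\label{S3}

\subsection{Proof of Theorem \ref{T3}}

Along a path, both relations of Theorem \ref{T1} take the form
\[
T_{p_{m-1},q_{m-1}}=(m-B)^{-1}\Bigl(\binom{2p_m}{p_m}^{-1}C_m+D_m\,T_{p_m,q_m}\,\overline{D_m}\Bigr)(m-A)^{-1}.
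\]
Write $(p,q)=(p_N,q_N)$. Induction on $N$ gives
\begin{equation}\label{rem}
R_N(\mathbf a)=[v]\bigl(K_ND_N\,T_{p,q}\,\overline{K_ND_N}\bigr).
\end{equation}
Now $K_ND_N$ is $\binom Np^{-1}$ times the product, in some order, of the factors
\[
\Bigl(1-\frac Bj\Bigr)^{-1}\ \ (1\leqslant j\leqslant N),\qquad1+\frac{A-B}j\ \ (1\leqslant j\leqslant p),\qquad1-\frac Aj\ \ (1\leqslant j\leqslant q).
\]
Put $x=A+B$. Coefficient by coefficient, factors of the first kind and their duals are dominated by $(1-x/j)^{-1}$, and the others by $1+x/j$. By \eqref{boundT}, $T_{p,q}$ is dominated by $2\cdot4^{-p}(1-x)^{-1}$. Hence $|R_N(\mathbf a)|$ is at most $2\cdot4^{-p}\binom Np^{-2}$ times the coefficient of $x^{k-2}$ in
\[
\Theta(x)=\frac1{1-x}\prod_{j=1}^N\Bigl(1-\frac xj\Bigr)^{-2}\prod_{j=1}^p\Bigl(1+\frac xj\Bigr)^2\prod_{j=1}^q\Bigl(1+\frac xj\Bigr)^2.
\]
This coefficient is at most $2^{k-2}\Theta(\frac12)$. We have $(1-\frac1{2j})^{-2}\leqslant\frac j{j-1}$ for $j\geqslant2$, and $(1+\frac1{2j})^2\leqslant\frac{2j+1}{2j-1}$ for $j\geqslant1$. Therefore
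\[
\Theta(\tfrac12)\leqslant8N(2p+1)(2q+1)\leqslant8(N+1)^3,
\]
which proves $a)$.

The $N+1$ numbers $2^{N-q}\binom Nq$, for $0\leqslant q\leqslant N$, add up to $3^N$. Their maximum is attained at $q=\lfloor N/3\rfloor$, and is at least $3^N/(N+1)$. So $b)$ follows from $a)$.

Let $t_{p,q}\geqslant0$ be the constant term of $T_{p,q}$. Relation \eqref{recq} at $(p,q+1)$ gives
\[
(N+1)^2\,t_{p,q}\geqslant\binom{2p}p^{-1}\geqslant4^{-p}.
\]
By \eqref{rem} we have $R_N(2)=\binom Np^{-2}t_{p,q}$. Since $2^p\binom Np\leqslant3^N$, this proves $c)$.

\subsection{Proof of Theorem \ref{T2}}

Take the path with $q_m=\lfloor m/2\rfloor$. Then $p_{2n-1}=p_{2n}=n$, and
\[
C_{2n-1}=\frac{5n-2-A-B}n,\qquad D_{2n-1}=n+A-B,\qquad C_{2n}=1,\qquad D_{2n}=n-A.
\]
By induction on $n$,
\[
K_{2n-1}=\frac{2}{n\binom{2n}n}\,E_n,\qquad K_{2n}=\frac1{n\binom{2n}n}\,F_n .
\]
Hence the terms of indices $2n-1$ and $2n$ in Theorem \ref{T3} add up to the $n$-th term of \eqref{main}. The error after $n$ terms is $R_{2n}(\mathbf a)$. The stated bound follows from Theorem \ref{T3}, $a)$, and from $\binom{2n}n\geqslant4^n/(2n+1)$.

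\section{A shorter series for a set of generators}\label{S4}

We prove Theorem \ref{T4}. Put $P(t)=t^3H(t)=t^3-X_2t-X_3$ and, for $m\geqslant1$,
\[
\Pi_m=H(m)^{-1}H(m+1)^{-1}H(m+2)^{-1}\cdots.
\]
The coefficient of $X_{s_1}\cdots X_{s_r}$ in $\Pi_m$ is the sum of $m_1^{-s_1}\cdots m_r^{-s_r}$ over $m\leqslant m_1\leqslant\cdots\leqslant m_r$. In particular $\Pi_m$ is dominated by $\Pi_1$ and tends to $1$. With $(m)_a=m(m+1)\cdots(m+a-1)$, define for $a,b\in\mathbf N$
\[
J_{a,b}=\sum_{m=1}^\infty\frac{(m-1)(m-2)\cdots(m-a-b)}{(m)_{a+1}\,(m)_{b+1}}\,\Pi_m .
\]
The fraction lies between $0$ and $m^{-2}$, so $J_{a,b}$ is dominated by $J_{0,0}$. Moreover $J_{a,b}=J_{b,a}$ and
\[
[X_{s_1}\cdots X_{s_r}]J_{0,0}=\zeta^\star(s_r,\ldots,s_1,2).
\]

\begin{prop}\label{P2}
For $a\geqslant1$ and $b\geqslant0$, we have $P(a+b)J_{a-1,b}=2a+b+P(-a)J_{a,b}$.
\end{prop}

Put $c=a+b$ and
\[
h(m)=\frac{(m-1)\cdots(m-c+1)}{(m)_{a+1}(m)_{b+1}},\qquad\phi(m)=(m+a)(m+b)(m-c)\,h(m).
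\]
Then $\phi(1)=0$, $\phi(m)\to1$ and $\phi(m+1)=m^3h(m)$. As $\Pi_{m+1}=H(m)\Pi_m$, we get
\[
\phi(m+1)\Pi_{m+1}-\phi(m)\Pi_m=\bigl(P(m)-(m+a)(m+b)(m-c)\bigr)\,h(m)\,\Pi_m .
\]
The first factor on the right has degree at most $1$ in $m$. By interpolation at $m=c$ and $m=-a$, it equals
\[
\frac{(m+a)P(c)-(m-c)P(-a)}{a+c}.
\]
Now $(m+a)h(m)$ and $(m-c)h(m)$ are the fractions which occur in $J_{a-1,b}$ and $J_{a,b}$. Summing over $m\geqslant1$ proves the proposition.\medskip

We apply it to $(a,b)=(n,n-1)$ and to $(a,b)=(n,n)$, and obtain
\[
J_{n-1,n-1}=P(2n-1)^{-1}\Bigl(3n-1+P(-n)P(2n)^{-1}\bigl(3n+P(-n)J_{n,n}\bigr)\Bigr).
\]
By induction on $N$,
\[
J_{0,0}=\sum_{n=1}^N\frac{8(3n-1)G_n-3nG'_n}{n^3\binom{2n}n^3}+\binom{2N}N^{-3}G'_NH(-N)J_{N,N}.
\]
The series $G'_NH(-N)$ is dominated by the convergent product $\prod_{j\geqslant1}(1-(X_2+X_3)/j^2)^{-3}$. This proves \eqref{hoff} and the error estimate.

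For the last assertion we use a theorem of Brown (\cite{B1}, Theorem 8.1). Every multiple zeta value of weight $k$ is a polynomial with rational coefficients, homogeneous of weight $k$, in the numbers $\zeta(c_1,\ldots,c_d)$ for which $c_d\ldots c_1$ is a Lyndon word on the alphabet $\{3<2\}$. (Brown orders the summation variables in the opposite way.) Every such Lyndon word other than $3$ ends with $2$. So the generators are $\zeta(3)$ and some numbers $\zeta(2,s_1,\ldots,s_r)$ with $s_i\in\{2,3\}$. Comparing coefficients in $\Pi_1^{-1}\Pi_1=1$ gives the well known relation
\begin{equation}\label{anti}
\sum_{i=0}^d(-1)^i\,\zeta(c_1,\ldots,c_i)\,\zeta^\star(c_d,\ldots,c_{i+1})=0,
\end{equation}
where a factor with no argument is $1$. It shows that $\zeta(2,s_1,\ldots,s_r)$ differs from $(-1)^r\zeta^\star(s_r,\ldots,s_1,2)$ by products of multiple zeta values of smaller weight. Induction on the weight completes the proof.

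\section{Extending the Amdeberhan--Zeilberger series}\label{S5}

\subsection{Notation and estimates}

The sums in this section are very well poised hypergeometric series, in which one quadratic factor is replaced by $Q(t)=t^2g(t)=t^2+Ut-V$. Call a quadruple $(c,d,a,e)\in\mathbf N^4$ \emph{allowed} if
\[
\max(a,c,d)\leqslant e\leqslant a+c+d.
\]
Whenever the factorials make sense, put $s=x-y+c+d$ and
\[
\kappa_{c,d}(x,y)=\frac{s!\,(y-c-1)!\,(y-d-1)!}{(x+c)!\,(x+d)!},\qquad
\kappa'_{c,d}(x,y)=\frac{(s-1)!\,(y-c)!\,(y-d)!}{(x+c)!\,(x+d)!}.
\]
For an allowed quadruple, let $\beta_0=1$, $\alpha_l=Q(-e-l)^{-1}\beta_{l-1}$ and $\beta_l=Q(a+l)\alpha_l$ for $l\geqslant1$. Define
\[
W_{c,d}(a,e)=\sum_{l=1}^\infty(a+e+2l)\,\kappa_{c,d}(a+l,e+l)\,\alpha_l .
\]
This is symmetric in $c$ and $d$. We omit these indices when they are fixed.

All estimates below hold coefficient by coefficient, and $O^*$ allows an additional power of a logarithm. For $j\geqslant1$, each of $g(\pm j)^{\pm1}$ and $u(j)^{\pm1}$ is dominated by $(1-(U+V)/j)^{-1}$. So a product of such factors, in which each $j\leqslant L$ occurs a bounded number of times, has coefficients bounded by a constant times a power of $\log2L$. For a fixed quadruple it follows that, as $l\to\infty$,
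\begin{equation}\label{asy}
\beta_l=O^*(l^{2a-2e}),\qquad\kappa(a+l,e+l)=O(l^{2(e-a-c-d-1)}).
\end{equation}

Since $a\leqslant e$, it also follows that each coefficient of $(a+e+2l)\alpha_l$ is bounded independently of $a$, $e$ and $l$. For $(x,y)=(a+l,e+l)$ we have $y-c\leqslant x+d$ and $y-d\leqslant x+c$, hence
\[
\frac{\kappa(x+1,y+1)}{\kappa(x,y)}=\frac{(y-c)(y-d)}{(x+c+1)(x+d+1)}\leqslant\frac{(x+c)(x+d)}{(x+c+1)(x+d+1)}.
\]
Therefore $\kappa(a+l,e+l)\leqslant(2e+1)^2l^{-2}\kappa(a+1,e+1)$. So the series $W$ converges, and
\begin{equation}\label{boundW}
W_{c,d}(a,e)=O\bigl((e+1)^2\,\kappa_{c,d}(a+1,e+1)\bigr)
\end{equation}
uniformly in the allowed quadruple.

\subsection{Recurrence relations}

\begin{prop}\label{P3}
Each of the following relations holds when the two quadruples occurring in it are allowed:
\begin{align}
W_{c,d}(a-1,e-1)\,Q(-e)&=(a+e)\,\kappa_{c,d}(a,e)+W_{c,d}(a,e)\,Q(a),\label{w1}\\
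W_{c,d}(a,e-1)\,Q(-e)&=\kappa_{c,d}(a,e)-W_{c,d}(a,e)\,(e-a-U),\label{w2}\\
(c+d-U)\,W_{c-1,d}(a,e)&=\kappa'_{c,d}(a,e)-Q(-c)\,W_{c,d}(a,e).\label{w3}
\end{align}
\end{prop}

Relation \eqref{w1} is obtained by splitting off the first term of $W(a-1,e-1)$. For the other two we shall use the identity
\begin{equation}\label{quad}
(x+c)(x+d)-(y-c)(y-d)=(x+y)(x-y+c+d).
\end{equation}

We prove \eqref{w2}. Put $h=e-a-U$ and
\[
\Delta(a,e)=W(a,e-1)Q(-e)+W(a,e)h-\kappa(a,e).
\]
Let $x=a+1$, $y=e+1$ and $\rho=Q(-y)^{-1}Q(x)$. From $Q(-y)-Q(x)=(x+y)h$ we get
\[
(x+y)Q(-y)^{-1}h=1-\rho,\qquad Q(x)Q(-y)^{-1}h=h\rho .
\]
Applying \eqref{w1} at $(x,e)$ and at $(x,y)$, we therefore find
\begin{align*}
W(a,e-1)Q(-e)&=(x+e)\,\kappa(x,e)+W(x,y-1)Q(-y)\rho,\\
W(a,e)h&=\kappa(x,y)(1-\rho)+W(x,y)h\rho .
\end{align*}
Hence
\[
\Delta(a,e)=\Delta(x,y)\rho+(x+e)\kappa(x,e)+\kappa(x,e+1)-\kappa(x-1,e).
\]
After division by $\kappa(x,e)/(x-e+c+d)$, the last three terms become
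\[
(x+e)(x-e+c+d)+(e-c)(e-d)-(x+c)(x+d),
\]
which is $0$ by \eqref{quad}. By iteration, $\Delta(a,e)=\Delta(a+l,e+l)\rho_l\cdots\rho_1$, where $\rho_j=Q(-e-j)^{-1}Q(a+j)$. Here $\rho_l\cdots\rho_1=O^*(l^{2a-2e})$, while \eqref{asy} and \eqref{boundW} give $\Delta(a+l,e+l)=O(l^{2(e-a-c-d)})$. Our hypotheses imply $c+d\geqslant e-a\geqslant1$. Letting $l\to\infty$, we get $\Delta(a,e)=0$.

We prove \eqref{w3}. With $s=x-y+c+d$, we claim that
\begin{multline}\label{key}
(x+y)\bigl((x+c)(y-c)(c+d-U)+s\,Q(-c)\bigr)\\
=(x+c)(x+d)\,Q(-y)-(y-c)(y-d)\,Q(x).
\end{multline}
To see this, write $Q(t)=(t+c)(t+d)-(t+c)(c+d-U)+Q(-c)$ in the right hand side. The first summand contributes $0$. The second contributes $(x+y)(x+c)(y-c)(c+d-U)$. The third contributes $(x+y)s\,Q(-c)$, by \eqref{quad}.

Now take $(x,y)=(a+l,e+l)$. Then $s\geqslant1$, since $(c-1,d,a,e)$ is allowed. Multiplying \eqref{key} on the right by $s^{-1}\kappa_{c,d}(x,y)\alpha_l$, we obtain
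\begin{multline*}
(x+y)\bigl((c+d-U)\,\kappa_{c-1,d}(x,y)+Q(-c)\,\kappa_{c,d}(x,y)\bigr)\alpha_l\\
=\kappa'_{c,d}(x-1,y-1)\,\beta_{l-1}-\kappa'_{c,d}(x,y)\,\beta_l .
\end{multline*}
The last term is $O^*(l^{-2c-2d})$ by \eqref{asy}, and $c\geqslant1$. Summing over $l\geqslant1$ gives \eqref{w3}.

\subsection{Proof of Theorem \ref{T5}}

Put $W_n=W_{n,n}(n,2n)$. We first identify $W_0=2\sum_{l\geqslant1}l^{-1}\alpha_l$. Give $U$ and $V$ the degrees $1$ and $2$. Then $l^2Q(-l)^{-1}$ is the sum of $l^{-\deg z}z$ over all words $z$. Likewise
\[
Q(j)Q(-j)^{-1}=1+2jUQ(-j)^{-1}
\]
is $1$ plus twice the sum of $j^{-\deg z}z$ over the words $z$ starting with $U$. So $[w]W_0$ is computed by assigning integers $n_1\geqslant\cdots\geqslant n_r>0$ to the blocks $V^{b_1},UV^{b_2},\ldots,UV^{b_r}$, with a factor $2$ for each distinct value. This gives $[w]W_0=\zeta^\sharp(\mathbf a)$.

For $n\geqslant1$, put $\tau=(n-1)!^3/(2n-1)!^2$ and
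\[
W'=W_{n-1,n-1}(n,2n-1),\quad W''=W_{n,n-1}(n,2n-1),\quad W'''=W_{n,n}(n,2n-1).
\]
All these quadruples are allowed. Relations \eqref{w1}, \eqref{w3} (twice) and \eqref{w2} give
\begin{align*}
W_{n-1}\,Q(1-2n)&=(3n-1)\tau+W'\,Q(n),\\
(2n-1-U)\,W'&=\frac\tau2-Q(-n)\,W'',\\
(2n-U)\,W''&=\frac\tau{4n}-Q(-n)\,W''',\\
W'''\,Q(-2n)&=\frac\tau{4n}-W_n\,(n-U).
\end{align*}
Eliminating $W'$, $W''$ and $W'''$, we get
\[
W_{n-1}=\frac{\tau}{32(2n-1)^3}\,M_n-\frac{n^7}{(2n-1)^3(2n)^3}\,\lambda_nW_n\mu_n .
\]
By induction on $N$,
\[
W_0=\sum_{n=1}^N(-1)^{n-1}\frac{\lambda_1\cdots\lambda_{n-1}M_n\mu_{n-1}\cdots\mu_1}{n^5\binom{2n}n^5}
+(-1)^N\frac{N!^7}{(2N)!^3}\,\lambda_1\cdots\lambda_NW_N\mu_N\cdots\mu_1 .
\]
By \eqref{boundW}, $W_N=O(N!^3/(2N)!^2)$. The last term is therefore $O^*\bigl(\binom{2N}N^{-5}\bigr)$, and Theorem \ref{T5} follows.

\section{The numbers given by Theorem \ref{T5}}\label{S6}

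Let $\mathcal S$ be the $\mathbf Q$-vector space spanned by $1$ and the numbers \eqref{az}. It is stable under multiplication (\cite{Y}, Proposition 4.3).

\begin{prop}
The algebra $\mathcal S$ contains $\zeta(k)$ for all $k\geqslant3$, and all double zeta values of even weight.
\end{prop}

For odd $k$ we have $\zeta^\sharp(k)=2\zeta(k)$. Let $k\geqslant4$ be even. By Theorems 1 and 2 of \cite{GKZ}, the $k/2-1$ numbers $\zeta(a,k-a)$, with $a$ odd and $3\leqslant a<k$, add up to $\zeta(k)/4$ and span the double zeta values of weight $k$. The numbers $\zeta^\sharp(a,k-a)=4\zeta(a,k-a)+2\zeta(k)$ thus add up to $(k-1)\zeta(k)$, and the proposition follows.

\begin{prop}
The numbers \eqref{az} of weight $12$, together with all products of two multiple zeta values of total weight $12$, span a $\mathbf Q$-vector space of dimension at most $11$.
\end{prop}

Let $\mathcal D$ be the space spanned by these products and by the double zeta values of weight $12$. The products span a space of dimension at most $10$, by the theorem of Brown quoted in Section \ref{S4}. The double zeta values add at most one dimension, and by the parity theorem $\mathcal D$ contains all values of weight $12$ and depth at most $3$ (see \cite{IKZ} for both facts). It remains to show that $\zeta^\sharp(\mathbf a)\in\mathcal D$ when $\mathbf a$ has weight $12$ and odd entries. The depth $r$ of $\mathbf a$ is then even, and the case $r=2$ is clear.

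Let $r=4$. Modulo $\mathcal D$, the values of weight $12$ and depth $4$ are proportional to the coefficients of Brown's exceptional polynomial $\mathbf e_{12}$, the entries $a_i$ corresponding to the exponents $a_i-1$. This polynomial contains no monomial whose exponents are all even \cite{B2}. Hence $\zeta(\mathbf a)\in\mathcal D$, and so $\zeta^\sharp(\mathbf a)\in\mathcal D$.

Let $r\geqslant6$. By the two-one formula, proved by Zhao \cite{Zh}, $\zeta^\sharp(\mathbf a)=\zeta^\star(\mathbf c)$ for a composition $\mathbf c$ made of $r$ ones and $(12-r)/2\leqslant3$ twos. Relation \eqref{anti} holds for truncated sums with arbitrary entries, hence for regularized values. So, modulo products, $\pm\zeta^\star(\mathbf c)$ is the regularized zeta value of the reversed composition. The series and integral regularizations agree here modulo products (\cite{IKZ}, Theorem 1). The latter is a linear combination of values $\zeta(0v1)$ whose words contain at most three zeros. By duality these are equal to values of depth at most $3$, which completes the proof.\medskip

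Zagier's conjecture predicts that multiple zeta values are graded by the weight, and that the dimension in weight $12$ is $12$. If so, $\mathcal S[\pi^2]$ misses a multiple zeta value of weight $12$. We do not know whether the missing values have series with denominator $\binom{2n}n^5$ of some other origin.

\section{Examples and algorithms}\label{S7}

\noindent\emph{In weight $3$.} For $v=0$, Theorem \ref{T2} reads
\[
\zeta(3)=\sum_{n=1}^\infty\frac{(21n-8)\bigl(\frac1{n+1}+\cdots+\frac1{2n}\bigr)+7-\frac4n}{n^3\binom{2n}n^3}.
\]
The first three partial sums are approximately $1.1875$, $1.201871$ and $1.202054$, while $\zeta(3)\approx1.202057$. In such a low weight, formulas of this type are also obtained by differentiating hypergeometric identities, as in \cite{Au}.\medskip

\noindent\emph{In weight $4$.} For $v=01$ we get $\zeta(3,1)=\frac14+\frac{35}{1728}+\cdots$. These two terms add up to about $0.27025$, while $\zeta(3,1)\approx0.27058$.\medskip

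\noindent\emph{In weight $6$.} For $w=UV$, the first two partial sums of \eqref{az} are $2.890625$ and about $2.889880$, while $\zeta^\sharp(3,3)=2\zeta(3)^2\approx2.889882$.\medskip

To compute $\zeta(0v1)$ by Theorem \ref{T3}, one needs only the coefficients of $K_m$ on the prefixes of $v$ and of $\overline v$. Right multiplication by $D_m$ changes each of them by a two term rule. The same holds for $S'=S(m-B)^{-1}$, since $[\varnothing]S'=[\varnothing]S/m$ and, for every word $z$,
\[
[z0]S'=\frac{[z0]S}m,\qquad[z1]S'=\frac{[z1]S+[z]S'}m .
\]
One step therefore costs $O(k)$ arithmetic operations on any path, as it does in \cite{A1}. To obtain $d$ decimal digits, the number of steps is asymptotically about $1.66\,d$ for Akhilesh's series, $1.11\,d$ for the path of Theorem \ref{T2}, and $1.05\,d$ for the best path.

The series \eqref{hoff} needs about $0.55\,d$ terms, one third of the number needed by \eqref{akh}. Each of its terms requires two inversions, as does one step along a path, and no product of two long numbers. These are operation counts; we have not compared running times.

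\end{document}
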